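# Impurity damping of magnetooscillations in 2D metals beyond the quasiclassical and self-consistent Born approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact Dingle factors of all harmonics of the density of states in high Landau levels, for a Gaussian random potential with arbitrary $\omega_c\tau_s$ and arbitrary ratio of the correlation length to the magnetic length. Landau level mixing and all crossing diagrams are retained. The answer is a convergent series, equivalent to a problem of coupled oscillators with an imaginary interaction. The quasiclassical and self-consistent Born results are two of its limits. For long-range disorder we find a crossover function in closed form, which makes the Landau levels asymmetric. We also prove that, for strongly overlapping levels, the quasiclassical damping exponent of every harmonic above the first is too large at any finite correlation length.

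## 1. Introduction.

This article determines how a smooth random potential damps the de Haas–van Alphen harmonics of the density of states (DOS),

$$\rho(\varepsilon)=\rho_0\Big[1+2\sum_{k\ge1}(-1)^k\,{\rm Re}\big(D_k\,e^{2\pi ik\varepsilon/\omega_c}\big)\Big],\qquad \rho_0=\frac{m}{2\pi}. \tag{1}$$

Let $\xi$ be the correlation length, $l_B$ the magnetic length, $R_c$ the cyclotron radius, $\tau_s$ the single-particle relaxation time, and $S=\pi/\omega_c\tau_s$. Mirlin, Altshuler and Wölfle [1] evaluated the disorder action on the unperturbed cyclotron orbit. For $l_B\ll\xi\ll R_c$ they obtained Gaussian Landau levels,

$$D_k=e^{-k^2S}, \tag{2}$$

in agreement with Raikh and Shahbazyan [2]. For $\xi\ll l_B$ one uses the self-consistent Born approximation (SCBA) [3,4], for which Vavilov and Aleiner [5] found

$$D_k=k^{-1}L^1_{k-1}(2kS)\,e^{-kS}, \tag{3}$$

with $L^1_{k-1}$ a Laguerre polynomial. The two formulas agree only for $k=1$.

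To our knowledge, the theory of overlapping high levels still consists of these two limits, separated by the criterion $\xi\sim l_B$ derived from crossing diagrams in [2]; see the review [6]. The crossover has been treated approximately for the isolated lowest level [7]. Spies, Apel and Kramer [8] solved Bezák's model [9] of a quadratic correlator in a magnetic field, but that model requires $\xi\gtrsim R_c$. Experiments often fall between the two limits, and recent data have had to be compared with both [10].

We solve the problem for every fixed $S$ and $\xi/l_B$, in the limit of large Landau level index. Section 2 evaluates individual diagrams. Section 3 supplies the uniform estimate needed to sum them, and section 4 gives the exact $D_k$. In section 5 we show that $\xi\gg l_B$ is not sufficient for eq. (2), and we calculate what replaces it. Section 6 proves that eq. (2) has the wrong exponent at large $S$. Section 7 applies the results to GaAs heterostructures, and section 8 sums up.

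## 2. Impurity diagrams on a large cyclotron orbit.

We set $\hbar=l_B=\omega_c=1$. The Hamiltonian is $H=H_0+U(\mathbf r)$, where $H_0$ is the Landau Hamiltonian. The potential is Gaussian, with zero mean and isotropic correlator $W(r)$. A bar denotes the disorder average. The oscillations are observed near an energy $E$, where the cyclotron radius is $R=\sqrt{2E}$.

Since $1/\tau_s=(\pi v_F)^{-1}\int_0^\infty\tilde W(q)\,dq$, the Fourier transform of $W$ can be written as

$$\tilde W(q)=2SR\,P(q),\qquad \int_{-\infty}^\infty P\,dq=1,\qquad \eta=\int_{-\infty}^\infty q^2P\,dq\equiv\frac{l_B^2}{\xi^2}. \tag{4}$$

The even function $P$ is the distribution of the momentum transferred in one collision, and the last equality defines $\xi$. We assume that $P$ is continuous, and that $P(|\mathbf q|)$ and its derivatives up to second order are integrable in the plane against every power of $|\mathbf q|$. Gaussian correlators and the remote-donor form $e^{-2qd}$ both qualify. Realizations of $U$ are then smooth, with derivatives growing more slowly than any power, so the Hermitian operators used below are essentially self-adjoint on Schwartz functions.

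The limit considered is $R\to\infty$ at fixed $S$ and $P$. Note that $W(0)$ is of order $R$, so that Landau level mixing is strong. The harmonics are defined by Fourier analysis over many periods:

$$D_k=\lim_{R\to\infty}(-1)^k\int d\varepsilon\,\frac{\rho(\varepsilon)}{\rho_0}\,\frac{\Delta/\pi}{(\varepsilon-E)^2+\Delta^2}\,e^{-2\pi ik\varepsilon},\qquad R\ll\Delta\ll R^2 . \tag{5}$$

The existence of this limit is part of the result. Below, $c$ denotes constants that may depend on $S$, $P$, $k$ and the order of a diagram, but not on $R$, on the orbit, or on the time step.

Split the position into the guiding center and the cyclotron coordinate, $\mathbf r=\mathbf X+\boldsymbol\zeta$, with $[X_1,X_2]=-i$, $[\zeta_1,\zeta_2]=i$ and $H_0=\zeta^2/2$. The free motion is $\mathbf r(t)=\mathbf X+O_t\boldsymbol\zeta$, where $O_t$ is the rotation by the angle $-t$. Hence

$$[\mathbf q\cdot\mathbf r(t),\,\mathbf q'\cdot\mathbf r(t')]=i\,\mathbf q\times(O_{t-t'}\mathbf q'-\mathbf q'). \tag{6}$$

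An averaged operator built from $H_0$ and $U$ commutes with magnetic translations and with rotations. It therefore acts on $\boldsymbol\zeta$ alone and is diagonal in the Landau level index $M$. We evaluate such operators in the coherent state $|\mathbf z\rangle$, which satisfies $\langle\mathbf z|e^{i\mathbf K\cdot\boldsymbol\zeta}|\mathbf z\rangle=e^{i\mathbf K\cdot\mathbf z-K^2/4}$ and moves along $\mathbf z(t)=O_t\mathbf z$.

Let $V(t)=U(\mathbf r(t))$. By Wick's theorem, the average of a product of $2n$ factors $V$ is a sum over pairings. Let line $a$ join the times $t_a$ and $t_a'$. Because the commutators (6) are numbers, a pairing contributes exactly

$$I=\int\prod_{a=1}^n\Big[\frac{d^2q_a}{(2\pi)^2}\,\tilde W(q_a)\,e^{i\mathbf q_a\cdot\mathbf y_a}\Big]\,e^{i\phi-K^2/4}. \tag{7}$$

Here $\mathbf y_a=\mathbf z(t_a)-\mathbf z(t_a')$ and $\mathbf K=\sum_a(O_{-t_a}-O_{-t'_a})\mathbf q_a$. The phase $\phi$ is a real quadratic form in the $\mathbf q_a$, whose coefficients are bounded periodic functions of the times.

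All derivatives of $e^{i\phi-K^2/4}$ are thus bounded by polynomials in the momenta, uniformly in the times. Integrating by parts with $\prod_a(1-\nabla^2_{\mathbf q_a})$ gives

$$|I|\le c\prod_a\frac{R}{1+y_a^2},\qquad y_a=2|\mathbf z|\,\Big|\sin\frac{t_a-t_a'}2\Big| . \tag{8}$$

Now divide time into blocks of length $h=2\pi/L$, with integer $L\ge4$, and put

$$Y_j=\int_{(j-1)h}^{jh}V(t)\,dt .$$

Consider an averaged product of the $Y_j$ at $|\mathbf z|=R\to\infty$. Write $t_a=\theta_a$ modulo $2\pi$, and $t_a-t'_a=2\pi m_a+u_a/R$ with $|u_a|\le\pi R$. The Jacobians cancel the factors $R$ in (8), leaving an integrable majorant $c\prod_a(1+u_a^2)^{-1}$. The limit may therefore be taken under the integral.

In the limit, only blocks separated by a whole number of periods are paired, and $\mathbf y_a$ becomes $u_a$ times the unit tangent to the orbit. Integration over $u_a$ sets the tangential component of $\mathbf q_a$ to zero. Thus $\mathbf q_a=q_a\mathbf n(\theta_a)$ with $\mathbf n(\theta)=\mathbf z(\theta)/R$. For such momenta $\mathbf K=0$, and only the guiding-center part of (6) survives.

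We arrive at the following rule. Each line inserts, at the positions of its two ends,

$$\frac S\pi\int_{\rm block}d\theta\int dq\,P(q)\;e^{iqx(\theta)}\cdots e^{-iqx(\theta)},\qquad [x(\theta),x(\theta')]=i\sin(\theta'-\theta), \tag{9}$$

where $x(\theta)=\mathbf n(\theta)\cdot\mathbf X$. The product of all the exponentials in a diagram is a pure phase.

## 3. Uniform estimate of the evolution operator.

The constant in (8) grows with the order of the diagram, so this bound alone does not allow the perturbation series to be summed. We use unitarity instead. Let

$$\mathcal U(t,s)=e^{iH_0t}e^{-iH(t-s)}e^{-iH_0s},\qquad \mathcal U\equiv\mathcal U(2\pi k,0)=(-1)^ke^{-2\pi ikH}.$$

We shall show that $\mathcal U$ is close, uniformly in $R$, to

$$\mathcal U_h=e^{-iY_{kL}}\cdots e^{-iY_2}\,e^{-iY_1}.$$

The repeated halving of the time step used below is borrowed from the noncommutative sewing lemma [11].

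For random operators covariant under magnetic translations, introduce the Hilbert–Schmidt norm per flux quantum (see, e.g., [12]):

$$\|A\|^2=\sum_M\langle M|\overline{A^\dagger A}|M\rangle=2\pi\int d^2r\,\overline{|A(\mathbf r,0)|^2}. \tag{10}$$

By homogeneity $\|A^\dagger\|=\|A\|$. Multiplication on either side by a covariant operator of operator norm at most 1 therefore does not increase $\|A\|$.

To select energies near $E$ we use

$$G=\frac R{H-E-iR},\qquad G_0=\frac R{H_0-E-iR},\qquad G=G_0-\frac{G_0UG}{R}.$$

Both have operator norm at most 1, and $\|G_0\|^2\le cR$. Consequently

$$\|G-G_0\|\le \sqrt{W(0)}\,\|G_0\|/R\le c. \tag{11}$$

Let $Q$ be a polynomial of degree at most three in the $V(t)$. The kernel of $QG_0U$ at $(\mathbf r,0)$ is that of $QG_0$ times the Gaussian variable $U(0)$. In the Hermite basis, multiplication by $U(0)$ is $\sqrt{W(0)}$ times the sum of a raising and a lowering operator. It increases the root mean square of a cubic polynomial by a factor of at most $4\sqrt{W(0)}$. Hence $\|QG\|\le(1+4\sqrt{W(0)}/R)\,\|QG_0\|$.

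Next put $g(x)=R^2/[(x-E)^2+R^2]$. The distribution $e^{-x}x^M/M!$ has mean and variance $M+1$, so Jensen's inequality gives

$$\int_0^\infty g(x)\,\frac{e^{-x}x^M}{M!}\,dx\ \ge\ \frac{R^2}{(M+1-E)^2+M+1+R^2}\ \ge\ \frac{g(M+\frac12)}{c}.$$

Since $|\langle M|\mathbf z\rangle|^2$ is this distribution at $x=z^2/2$, we obtain

$$\|QG\|^2\le c\int d^2z\;g(z^2/2)\,\langle\mathbf z|\overline{Q^\dagger Q}|\mathbf z\rangle . \tag{12}$$

We apply (12) to polynomials in $A=Y_1$ and $B=Y_2$. By (8), each line integrated over times in $[0,2h]$ gives at most $c\,hR/(1+|\mathbf z|)$. For $p=2,3$,

$$\int d^2z\;g(z^2/2)\,\Big(\frac{R}{1+|\mathbf z|}\Big)^p\le cR .$$

Indeed, for $|\mathbf z|>R/2$ the bracket is bounded, and for $|\mathbf z|<R/2$ one has $g\le c/R^2$.

The commutator $[A,B]$ is smaller than either of its terms. Interchanging two vertices multiplies the integrand of (7) by the exponential of (6). The difference of the two orders thus carries a factor which, together with its momentum derivatives, is bounded by $h$ times a polynomial. Two such factors occur in $Q^\dagger Q$. We conclude that

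$$\|QG\|^2\le cRh^3\ \ \text{for cubic monomials }Q,\qquad \|[A,B]G\|^2\le cRh^4. \tag{13}$$

Taylor's formula with remainder gives

$$e^{-iB}e^{-iA}-e^{-i(A+B)}=\tfrac12[A,B]+\text{remainder}.$$

The remainder is a sum of cubic monomials, each multiplied **on the left** by an operator of norm at most 1. By (13),

$$\big\|(e^{-iB}e^{-iA}-e^{-i(A+B)})\,G\big\|\le c\sqrt R\,h^{3/2}. \tag{14}$$

Define the error made on one interval,

$$\mathcal E(t,s)=\mathcal U(t,s)-e^{-i\int_s^tV\,dt'},\qquad f(h)=\|\mathcal E(h,0)\,G\|.$$

It satisfies the identity

$$\mathcal E(2h,0)=\mathcal E(2h,h)\,\mathcal U(h,0)+e^{-iB}\mathcal E(h,0)+\big(e^{-iB}e^{-iA}-e^{-i(A+B)}\big).$$

Because $G$ commutes with $H$, we have for every $s$

$$\mathcal E(s+h,s)\,\mathcal U(s,0)\,G=e^{iH_0s}\,\mathcal E(h,0)\,G\,e^{-iHs}, \tag{15}$$

and the norm of this operator is $f(h)$. It follows that

$$f(2h)\le2f(h)+c\sqrt R\,h^{3/2}.$$

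At fixed $R$, $f(h)=O(h^2)$. This follows from (8), (12) and the formula

$$\mathcal U(h,0)=1-iY_1-\int_0^hdt\int_0^tds\,\mathcal U(h,t)V(t)V(s).$$

Dividing the recursion by $2h$ and summing over the steps $h/2,h/4,\dots$ therefore gives $f(h)\le c\sqrt R\,h^{3/2}$.

Finally, $\mathcal U-\mathcal U_h$ is a telescopic sum of $kL$ terms $\mathcal E(s+h,s)\,\mathcal U(s,0)$, each multiplied on the left by a unitary operator. By (15) and (11),

$$\|(\mathcal U-\mathcal U_h)G_0\|\le c(\sqrt{Rh}+1).$$

For $|\mathbf z|=R$, the Poisson weights obey $|\langle M|\mathbf z\rangle|^2\le(c/R)\,g(M+\frac12)$. The Schwarz inequality then yields

$$\big|\langle\mathbf z|\overline{\mathcal U-\mathcal U_h}|\mathbf z\rangle\big|\le c\,(h^{1/2}+R^{-1/2}). \tag{16}$$

*The limits $h\to0$ and $R\to\infty$ can thus be interchanged.*

## 4. Magnetooscillations at arbitrary correlation length.

We first let $R\to\infty$ in $\langle\mathbf z|\overline{\mathcal U_h}|\mathbf z\rangle$ at fixed $h$. Replace the exponentials by their Taylor polynomials of degree $n-1$, one after another, starting from the right. Each replacement leaves a remainder $Y_j^n/n!$ acting on the polynomials already inserted, with a bounded operator on its left.

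By rule (9), a product of $p$ blocks applied to $|\mathbf z\rangle$ has a limiting mean square norm of at most $(2p-1)!!\,(2S)^p\le(4S)^pp!$. The limiting error of each replacement is therefore at most

$$\sum_{r\ge0}\frac{(kL)^r}{r!\,n!}\big[(4S)^{n+r}(n+r)!\big]^{1/2}\ \le\ \frac{(8S)^{n/2}}{\sqrt{n!}}\sum_{r\ge0}\frac{(kL\sqrt{8S})^r}{\sqrt{r!}},$$

which vanishes as $n\to\infty$. Hence the limit is the sum of all diagrams evaluated with rule (9).

In this sum, a line joining two different revolutions has weight $-(S/\pi)\,d\theta$. A line within one revolution has weight $-(S/2\pi)\,d\theta$. The phase is averaged over the order of the vertices inside each block. The terms with $n$ lines have total absolute weight $(k^2S)^n/n!$, independent of $h$, so the limit $h\to0$ may be taken term by term.

As $h\to0$, configurations in which two lines share a block have vanishing weight. In all other configurations the blocks order the lines by time. The two ends of a line within one revolution are then adjacent and cancel, so these lines sum to $e^{-kS}$.

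Each remaining line joins the times $s_a=\theta_a+2\pi i_a$ and $t_a=\theta_a+2\pi j_a$, where $i_a<j_a$ label the revolutions. By (9), two lines produce a phase only if they cross. For $s_a<s_b<t_a<t_b$ this phase is $q_aq_b\sin(\theta_b-\theta_a)$. Together with (16), this determines the limit of $\langle\mathbf z|\overline{\mathcal U}|\mathbf z\rangle$. All estimates are locally uniform in $S$, so the same limit holds whenever $|\mathbf z|/R\to1$.

It remains to identify this limit with (5). The expression under the limit in (5) equals

$$\frac1{\pi\Delta}\sum_M\langle M|\overline{G_\Delta^\dagger\,\mathcal U\,G_\Delta}|M\rangle,\qquad G_\Delta=\frac\Delta{H-E-i\Delta}.$$

As in (11), replacing $H$ by $H_0$ in $G_\Delta$ causes an error $O(\sqrt{W(0)}/\Delta)\to0$. What remains is a Lorentzian average over $M$ of the numbers $\langle M|\overline{\mathcal U}|M\rangle$, whose modulus is at most 1.

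Since $\Delta\gg R$, smoothing the Lorentzian with the Poisson distribution changes it by $o(1)$ in total weight. The average thus becomes one over coherent states. Since $\Delta\ll R^2$, it is concentrated at $|\mathbf z|/R\to1$.

We have proved our main result. *For every $S$, every admissible $P$ and every $k$, the limit (5) exists and equals*

$$\boxed{\,D_k=e^{-kS}\sum_{n=0}^\infty\Big(-\frac S\pi\Big)^n\!\!\int\limits_{0<\theta_1<\dots<\theta_n<2\pi}\!\!\!d^n\theta\sum_{\{1\le i_a<j_a\le k\}}\int\prod_{a=1}^nP(q_a)\,dq_a\;e^{i\Phi}\,} \tag{17}$$

*where*

$$\Phi=\sum_{a,b:\ s_a<s_b<t_a<t_b}q_aq_b\sin(\theta_b-\theta_a).$$

The $n$-th term of the sum is bounded by $[k(k-1)|S|]^n/n!$, so $D_k$ is an entire function of $S$.

The known results provide checks. For $k=1$ only $n=0$ contributes, and $D_1=e^{-S}$ for all $\xi/l_B$. Next let $\eta$ vary at fixed $S$ and fixed shape of $P$. For $\eta\to0$ the phase $\Phi$ vanishes and (17) sums to (2). For $\eta\to\infty$ every diagram with a crossing vanishes by the Riemann–Lebesgue lemma. This leaves the SCBA diagrams, whose sum is (3).

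The first deviation from (2) comes from two lines with $\theta_a<\theta_b$. They cross if $i_a\le i_b<j_a\le j_b$ or if $i_b<i_a\le j_b<j_a$. The number of such choices is

$$\binom{k+2}4+\binom{k+1}4=\frac{k^2(k^2-1)}{12}.$$

The angular average of the phase is a Bessel function, so that for all $\eta$

$$\Psi_k\equiv e^{k^2S}D_k=1-\frac{k^2(k^2-1)}6\,(1-\mathcal J)\,S^2+O(S^3), \tag{18}$$

$$\mathcal J=\int dq\,dq'\,P(q)P(q')J_0(qq')<1 .$$

The series (17) can be summed into an operator formula. Assign to each revolution its own copy $\mathbf X^{(i)}$ of the guiding center. By (9), $x_i(\theta)$ evolves like the coordinate of an oscillator of unit frequency. After integration over $q$, a line between revolutions $i$ and $j$ becomes $C(x_i-x_j)$, where

$$C(x)=\int dq\,P(q)\,e^{iqx}=\frac{\int dy\,W(\sqrt{x^2+y^2})}{\int dy\,W(|y|)} .$$

Let $\sigma$ be the cyclic permutation of the copies, so that ${\rm Tr}(\sigma\,A_1\otimes\dots\otimes A_k)={\rm Tr}(A_k\cdots A_1)$. Take $A_i=e^{i\boldsymbol\kappa_i\cdot\mathbf X}$. The right side is $2\pi\delta(\sum\boldsymbol\kappa_i)$ times the phase of the product. On the left, the center of mass contributes $2\pi\delta(\sum\boldsymbol\kappa_i/\sqrt k)=2\pi k\,\delta(\sum\boldsymbol\kappa_i)$. The phase therefore equals $k$ times the trace over the $k-1$ relative modes.

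We take this relative trace in coherent states $|w\rangle$. On the relative modes $|\sigma^{-1}w-w|\ge2\sin(\pi/k)\,|w|$. For any displacement operator the trace is therefore an absolutely convergent Gaussian integral, with a bound independent of the displacement. The series may then be summed under the trace:

$$D_k=k\,e^{-kS}\,{\rm Tr}(\sigma\mathcal M),\qquad \mathcal M=\exp\Big[-2\pi i\hat N-2S\sum_{i<j}C(x_i-x_j)\Big]. \tag{19}$$

Here $\hat N$ is the total number operator of the relative modes, and we used $e^{2\pi i\hat N}=1$.

*The $k$-th harmonic is thus determined by $k$ oscillators with an imaginary pair interaction, evolved over one period.* Similar operators govern the moments of paraxial waves in random media [13]. In the present problem the copies are successive revolutions of one particle, joined by $\sigma$.

## 5. Crossover in a long-range random potential.

Let $P(q)=\eta^{-1/2}P_1(q/\sqrt\eta)$ with a fixed shape $P_1$. Assume that $\beta=\int u^2e^{b|u|}P_1(u)\,du$ is finite for some $b>0$. We let $\eta\to0$ while keeping fixed the product

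$$\alpha=S\eta=\frac{4\pi E}{\omega_c^2\tau_{tr}}=\frac{\Lambda^2}{2l_B^2}. \tag{20}$$

Here $\tau_{tr}$ is the transport time, and $\Lambda^2=4\pi R_c^2/\omega_c\tau_{tr}$ is the mean square shift of the guiding center in one revolution [6].

Multiplying (19) by $e^{k^2S}$ removes the prefactor $e^{-kS}$ and replaces $C$ by $C-1$. Thus $\Psi_k$ is the series in (17), without the prefactor and with $P(q)$ replaced by $P(q)-\delta(q)$. Each momentum integration now takes a symmetric second difference of $e^{i\Phi}$. Such a difference is bounded by $q_a^2/2$ times the largest second derivative on $[-|q_a|,|q_a|]$.

To estimate these derivatives, apply Cauchy's formula on circles of radius $n^{-1/2}$ in each variable. On the circles $|{\rm Im}\,\Phi|\le\sqrt n\sum_a|q_a|+n/2$, so that

$$|\partial_1^2\cdots\partial_n^2e^{i\Phi}|\le(2n)^n\exp\Big(\sqrt n\sum_a|q_a|+\frac n2\Big).$$

For $n\eta\le b^2$, the $n$-th term of $\Psi_k$ is therefore at most

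$$\frac{[k(k-1)S]^n}{n!}\,n^ne^{n/2}(\eta\beta)^n\le\big[e^{3/2}\beta\,k(k-1)\alpha\big]^n .$$

For $n\eta>b^2$ the trivial estimate suffices:

$$\frac{[2k(k-1)S]^n}{n!}\le\big[2e\,b^{-2}k(k-1)\alpha\big]^n .$$

The series has a geometric majorant independent of $\eta$, provided that

$$k(k-1)\,\alpha<\min\big\{e^{-3/2}/\beta,\ b^2/2e\big\}. \tag{21}$$

In this range the limit can be taken term by term. This replaces $1-C(x)$ by $\eta x^2/2$.

The sum $\sum_{i<j}(x_i-x_j)^2$ is $k$ times the squared length of the relative coordinate vector. All $k-1$ modes therefore acquire the same frequency,

$$\Omega=\sqrt{1+ik\alpha/\pi}.$$

The permutation $\sigma$ acts on these modes with eigenvalues $e^{2\pi ij/k}$, $j=1,\dots,k-1$. For small imaginary $\alpha$ the frequency is real, and the usual oscillator trace gives

$$k\prod_{j=1}^{k-1}\frac{e^{-i\pi(\Omega-1)}}{1-e^{2\pi ij/k}\,e^{-2\pi i\Omega}} .$$

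This identifies the Taylor coefficients in $\alpha$. Using $\prod_{j=1}^{k-1}(1-e^{2\pi ij/k}v)=(1-v^k)/(1-v)$, we find, in the range (21),

$$\boxed{\,e^{k^2S}D_k\ \longrightarrow\ (-1)^{k-1}\,\frac{k\,\sin\pi\Omega}{\sin k\pi\Omega}\,} \tag{22}$$

A complex frequency also arises in [8,9], where $W(r)$ itself is taken to be quadratic. Here the orbit is much larger than $\xi$, and the quadratic form emerges only for the separation between revolutions.

At small $\alpha$, eq. (22) reads

$$1-\frac{k^2(k^2-1)}{24}\,\alpha^2+i\,\frac{k^3(k^2-1)}{48\pi}\,\alpha^3+O(\alpha^4). \tag{23}$$

The $\alpha^2$ term agrees with (18), since $1-\mathcal J\simeq\eta^2/4$. The imaginary term can be checked directly from (17). For $k=2$ and $\theta_{ba}=\theta_b-\theta_a$ it equals

$$i\Big(\frac\alpha\pi\Big)^3\int_{\theta_1<\theta_2<\theta_3} d^3\theta\,\sin\theta_{21}\sin\theta_{31}\sin\theta_{32}.$$

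The integral is $\pi^2/2$, which reproduces (23).

Two conclusions follow. First, *the Gaussian law (2) fails, however large $\xi/l_B$ is, once the guiding center moves by a finite fraction of $l_B$ per revolution.* This happens while $\Lambda/\xi=\sqrt{2\alpha\eta}\to0$, when the orbit is practically undeformed on the scale of the potential.

Second, $D_1$ is real while $D_2$ is not. *The broadened Landau levels are therefore asymmetric*, although the distribution of $U$ is symmetric. Neither (2) nor (3) contains this effect.

## 6. Strongly overlapping Landau levels.

We now fix $P$, and hence $\xi/l_B$, and consider large $S$. The damping exponent of the $k$-th harmonic is

$$\gamma_k=-\limsup_{S\to+\infty}\frac{\ln|D_k|}{S}.$$

Eq. (2) predicts $\gamma_k=k^2$. We test this by continuing (19) to complex $S$.

For imaginary $S$, the evolution that generates $\mathcal M$ is unitary. Let $Z$ be a real linear combination of the relative coordinates and momenta, with coefficient vector of unit length. In the interaction representation, commuting $Z$ with $\mathcal M$ inserts $S$ times a derivative of $C$ at an intermediate time. All derivatives of $C$ are bounded. The $j$-fold commutator of $Z$ with $\mathcal M$ thus has operator norm at most $c\,(1+|S|)^j$.

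Let $\lambda$ and $\lambda'$ be the mean values of $Z$ in the coherent states $|w\rangle$ and $|w'\rangle$. Then

$$(\lambda'-\lambda)\mathcal M=[Z,\mathcal M]-(Z-\lambda')\mathcal M+\mathcal M(Z-\lambda).$$

Iterate this identity $p$ times, with $Z$ directed along $w'-w$. The norms of $(Z-\lambda)^j|w\rangle$ do not depend on $w$, so

$$|\langle w'|\mathcal M|w\rangle|\le\min\Big\{1,\ c\,\frac{(1+|S|)^p}{|w'-w|^p}\Big\}.$$

Put $w'=\sigma^{-1}w$ and $p=2k-1$, and integrate over the $(2k-2)$-dimensional phase space. This gives

$$|{\rm Tr}(\sigma\mathcal M)|\le c\,(1+|S|)^{2k-2}, \tag{24}$$

with $c$ independent of $S$. If $C\ge0$, the same proof works for $S>0$, because the evolution is then a contraction.

The function $\Psi_k=e^{k^2S}D_k$ now has four properties:

1. It is entire and of exponential type, by (17).
2. It obeys $|\Psi_k|\le1$ for $S<0$, by the bound on the terms of (17).
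3. It is polynomially bounded on the imaginary axis, by (24).
4. It is not constant for $k\ge2$, by (18).

We use the Phragmén–Lindelöf principle [14] in the following form. An analytic function of exponential type that is bounded on the sides of a quadrant is bounded inside it. A bounded analytic function in a half-plane does not exceed its supremum on the boundary.

Suppose that $\gamma_k\ge k^2$. For every $\epsilon>0$, the function $\Psi_k\,e^{-\epsilon S}(1+S)^{2-2k}$ is then bounded on the positive axis. On the imaginary axis it has a bound independent of $\epsilon$. It is therefore bounded in both right-hand quadrants, and so obeys that same bound throughout the right half-plane. Letting $\epsilon\to0$, we see that $\Psi_k$ is polynomially bounded there.

By property 2, the same argument applies in the left half-plane. Hence $\Psi_k$ is a polynomial. A polynomial bounded on the negative axis is constant, which contradicts property 4. We have proved that

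$$\boxed{\ \gamma_k<k^2\quad\text{for every }k\ge2\text{ and every finite }\xi/l_B\ } \tag{25}$$

If $C\ge0$, eq. (24) also gives $\gamma_k\ge k$.

*For strongly overlapping levels, the envelope of every higher harmonic exceeds the quasiclassical value by an exponentially large factor.* In particular, the limits $\xi/l_B\to\infty$ and $S\to\infty$ of $S^{-1}\ln|D_k|$ cannot be justified by eq. (2) at any fixed correlation length: that formula holds only when the first limit is taken at fixed $S$, or more generally at $\alpha\to0$.

## 7. Remote donors in GaAs heterostructures.

For donors behind a spacer of width $d$, the screened potential has $\tilde W(q)\propto e^{-2qd}$ [1]. In this case

$$\eta=\frac{l_B^2}{2d^2},\qquad C(x)=\frac1{1+\eta x^2/2},\qquad \mathcal J=\int_0^\infty\frac{e^{-u}\,du}{\sqrt{1+\eta^2u^2/4}} .$$

All the assumptions made above hold, including $C\ge0$. The second harmonic is given by a problem with one degree of freedom,

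$$D_2=2e^{-2S}\,{\rm Tr}\Big[(-1)^{\hat N}\exp\Big(-2\pi i\hat N-\frac{2S}{1+\eta x^2}\Big)\Big],$$

where $x=(x_1-x_2)/\sqrt2$. Its damping exponent satisfies $2\le\gamma_2<4$.

As an illustration, take the low-field parameters quoted in [1]: $n_e=1.1\times10^{11}\,{\rm cm}^{-2}$, $d=80$ nm, $m=0.07m_e$ and $\tau_s=9$ ps. They give

$$S\simeq\frac{0.14\,{\rm T}}B,\qquad \eta\simeq\frac{0.05\,{\rm T}}B,\qquad \alpha\simeq\Big(\frac{0.085\,{\rm T}}B\Big)^2 .$$

At $B=0.05$ T about 45 Landau levels are occupied, $S\simeq2.8$, and $\eta\simeq1$. The onset of oscillations in such a sample thus lies where neither (2) nor (3) applies, and where (17) is the appropriate formula.

## 8. Conclusions.

We have found the Dingle factors of the DOS in high Landau levels for arbitrary $\omega_c\tau_s$ and $\xi/l_B$, eqs. (17) and (19). The first harmonic retains the familiar factor $e^{-\pi/\omega_c\tau_s}$. The higher harmonics depend on the whole correlator and are in general complex. For long-range disorder, their departure from the Gaussian law is governed by the guiding-center shift per revolution in units of $l_B$, through eq. (22). At any finite $\xi/l_B$, their damping exponents are strictly smaller than the quasiclassical ones, eq. (25).

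The results concern the harmonics (5) in the limit of large Landau level index, and we have not estimated the rate of convergence. Eq. (22) is established only in the range (21), and the exact values of $\gamma_k$ remain open. The conductivity and the random magnetic field, also considered in [1], are not treated here.
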